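\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SK}{A_{\mathrm{SK}}}
\newcommand{\PA}{\mathsf{A}}
\newcommand{\PB}{\mathsf{B}}
\newcommand{\PC}{\mathsf{C}}
\newcommand{\PD}{\mathsf{D}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Proof of the componentwise three-soliton conjecture]{Proof of the componentwise three-soliton conjecture:\\ asymptotes, clusters and a complete classification}
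\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K10; Secondary 37K40, 35Q53, 14H50}
\keywords{Hirota bilinear method; three-soliton condition; $N$-soliton condition; dispersion variety; Hietarinta's list}

\begin{abstract}
We prove the componentwise three-soliton conjecture of Shi: for a bilinear equation $P(D)f\cdot f=0$ of KdV type, Hirota's three-soliton condition on a simple non-hyperplane component of the dispersion variety implies the $N$-soliton condition on that component for all $N$. The proof is a classification of all polynomials which satisfy the three-soliton condition on a non-hyperplane component, with no restriction on the degree, the number of variables or the multiplicity. It shows that three solitons fail to imply $N$ solitons only on a multiple cubic graph. It also shows that, unless the dispersion variety is a union of hyperplanes, the condition on the whole variety holds only for quadratic forms and for the equations of Hietarinta's list of 1987. The main tool is that one momentum escaping along an asymptote determines the two-soliton phase factor of the other two.
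\end{abstract}

\maketitle

\section{Introduction}

\subsection{The componentwise three-soliton conjecture}
A bilinear equation of KdV type, $P(D)f\cdot f=0$, is given by an even polynomial $P$ on $\C^s$ with $P(0)=0$. The momenta of its solitons lie on the dispersion variety $V(P)=\{P=0\}$. Hirota's $N$-soliton formula solves the equation at nondegenerate momenta exactly when the sums
\begin{equation}\label{eq:SN}
S_N[P](p_1,\dots,p_N):=\sum_{\sg\in\{\pm1\}^N}P\Bigl(\sum_i\sg_ip_i\Bigr)\prod_{i<j}\sg_i\sg_j\,P(\sg_ip_i-\sg_jp_j)
\end{equation}
vanish for these momenta and for all their subfamilies \cite{Hirota1971,Hirota2004}. One says that $P$ satisfies the \emph{$N$-soliton condition} ($N$SC) on an irreducible component $V$ of $V(P)$ if $S_N[P]=0$ on $V^N$. The conditions with $N\le2$ are automatic.

It is an old belief that the 3SC implies all the others \cite{Ramani1981,Zhang2026}. Shi \cite{ShiI} showed that this can fail on a hyperplane and on a multiple component, and proposed the following statement.

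\begin{conjecture}[{\cite[Conjecture~1.1]{ShiI}}]\label{conj}
Let $V$ be a component of $V(P)$ of multiplicity one which is not a hyperplane. If $P$ satisfies the \textup{3SC} on $V$, then it satisfies the $N$\textup{SC} on $V$ for all $N$.
\end{conjecture}

\subsection{What was known}
Hietarinta \cite{Hietarinta} searched by computer for the polynomials of degree at most eight in two variables which satisfy the 3SC on the whole of $V(P)$, and for their extensions to more variables. His equations with nonlinear dispersion are, in suitable coordinates, reductions of
\begin{equation}\label{eq:list}
\begin{aligned}
\PA&:=X^4+XT+Y^2, & \PC_{a,b,c}&:=XT(X^2+\sqrt3\,XT+T^2)+aX^2+bXT+cT^2,\\
\PB_a&:=X^3T+aX^2+TY, & \PD&:=X^6+5X^3T-5T^2+XY .
\end{aligned}
\end{equation}
Here $\PA$ is the Kadomtsev--Petviashvili polynomial, and $\PB_a$ and $\PD$ come from the BKP hierarchy \cite{JimboMiwa}. Newell and Zeng \cite{NewellZeng} reduced the $N$-soliton conditions to finitely many for weighted homogeneous $P$ with a prescribed phase factor.

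The work closest to ours is that of Shi \cite{ShiI,ShiII}. There Conjecture~\ref{conj} is proved for cones, even quadrics, graphs of polynomials in one variable, the irreducible members of \eqref{eq:list} and some other special classes, and the Newton polygon of a plane component is restricted. The cases left open in \cite[Section~10]{ShiII} include:
\begin{itemize}
\item the translated hyperbolas $uv+u+v+h=0$ with algebraic $h$ and $\deg P\ge10$;
\item the cubic curve of the shallow water wave equation \cite{HirotaSatsuma};
\item general plane curves of degree at least three;
\item hypersurfaces whose top homogeneous part splits into linear forms.
\end{itemize}
No general bound for the degree of the component or of $P$ was available.

\subsection{Results}
From now on $V=V(C)$ is an irreducible hypersurface which is not an affine hyperplane, and $C$ is its irreducible equation. A \emph{solution on $V$} is an even polynomial $P\ne0$ with $P(0)=0$ which is divisible by $C$ and satisfies the 3SC on $V$. The multiplicity of $C$ in $P$ is arbitrary.

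\begin{mainthm}[Three solitons imply $N$ solitons]\label{thm:1}
Conjecture~\ref{conj} is true. More precisely, a solution $P$ on $V$ satisfies the $N$\textup{SC} on $V$ for all $N$, unless $V=V(\ell_1^3-\ell_2)$ with independent linear forms $\ell_1,\ell_2$ and $V$ has multiplicity at least three in $P$. In that case the \textup{4SC} fails.
\end{mainthm}

This follows from a list of all solutions. We say that $P$ is of \emph{Hietarinta type} if it is a quadratic form, or a constant multiple of a polynomial \eqref{eq:list} in which $X,T,Y$ are replaced by linear forms on $\C^s$, not necessarily independent. For two coordinates $u,v$ put
\[
F:=u^3-v,\qquad W:=u^2v+u+v,\qquad z:=uv .
\]
Let $\cH$ be the following set of polynomials, where $\varrho$ is either root of $\varrho^2-7\varrho+1=0$:
\begin{gather*}
H_1:=u,\qquad H_{\mathrm I}:=v,\qquad H_3:=u^3+2v,\qquad H_\varrho:=u^3+\varrho v,\qquad H_5:=u^2(u^3-4v),\\
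H_7:=u(u^3-4v)(u^3+2v),\qquad H_9:=(u^3-4v)(u^6+28u^3v+16v^2).
\end{gather*}
Let $\cB$ be the nine-dimensional space spanned by
\[
z(z-2),\qquad y^2,\qquad y^2z(z-4),\qquad y^4(z-2)(z-4),\qquad y^6(z-4)^2\qquad(y\in\{u,v\}).
\]

\begin{mainthm}[Classification]\label{thm:2}
A polynomial $P\neq0$ is a solution on $V$ if and only if one of the following holds in suitable linear coordinates.
\begin{enumerate}
\item[\textup{(I)}] $P$ is of Hietarinta type and $V$ is a component of $V(P)$.
\item[\textup{(II)}] $V=V(F)$ and $P=F^{2n+1}H$ with $n\ge0$, where $H$ is a linear form on $\C^s$, or lies in $\Span(H_1,H_3,H_5,H_7,H_9)$, or lies in $\Span(u,H_\varrho)$.
\item[\textup{(III)}] $V=V(u^5+bu^3-v)$ and $P=(u^5+bu^3-v)\,[\alpha u+\beta(u^5+2bu^3+4v)]$.
\item[\textup{(IV)}] $V=V(uv-1)$ and $P=(uv-1)B$ with $B\in\cB$.
\item[\textup{(V)}] $V=V(W)$ and $P=P_{\alpha,\beta}:=W\,[\alpha u+\beta v(uv+2)]$.
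\end{enumerate}
\end{mainthm}

All five families occur in \cite{Hietarinta,ShiI,ShiII}. Our contribution is the proof that the list is exhaustive. Inspection of the list gives the following.

\begin{corollary}
If $P$ is a solution on $V(C)$, then $\deg C\le6$, and $\deg P\le12$ when $C$ is a simple factor. Unless $P$ is a quadratic form, it is a polynomial in at most three linear forms. No translated hyperbola $uv+u+v+h=0$, $h\ne1$, carries a solution.
\end{corollary}

The last theorem concerns the classical form of the question, in which the momenta may lie on different components.

\begin{mainthm}[The whole dispersion variety]\label{thm:3}
Let $P\ne0$ be even with $P(0)=0$, and suppose that $V(P)$ is not a union of affine hyperplanes. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $S_3[P]=0$ on $V(P)^3$;
\item[\textup{(ii)}] $S_N[P]=0$ on $V(P)^N$ for all $N$;
\item[\textup{(iii)}] $P$ is of Hietarinta type.
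\end{enumerate}
\end{mainthm}

\subsection{Methods and organization}
Section~\ref{sec:prelim} states the results of \cite{ShiI,ShiII} on which we build. By one of them, a plane curve carrying a solution has only three kinds of branches at infinity. In Section~\ref{sec:infinity} one of the three momenta escapes along such a branch. This device appears in \cite[Theorem~9.18]{ShiII} for weighted homogeneous polynomials on the curves $u^av^b=c$. We apply it to $P$ itself, and often obtain an exact formula for the phase factor on the whole curve.

Sections~\ref{sec:parabolic}--\ref{sec:hyperbolic} treat the three kinds of branches by comparing such formulas. Section~\ref{sec:parabolic} also uses a version of the triple collision of \cite[Theorem~4.1]{ShiII} in which the momenta lie on different nearby branches. Section~\ref{sec:general} passes from curves to hypersurfaces and proves Theorems~\ref{thm:1} and~\ref{thm:2}. Section~\ref{sec:whole} proves Theorem~\ref{thm:3}.

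\subsection*{Computer-assisted steps}
The arguments of this paper need no computer. Several of the results quoted in Section~\ref{subsec:quoted} rest on exact computer calculations in their sources, and our theorems depend on those results.

\subsection*{Conventions}
``Generic'' and ``dense'' refer to the Zariski topology. The letter $Q$ denotes a quadratic form. For $\omega\in\Z^s$, the polynomial $G^\omega$ is the part of $G$ of highest $\omega$-weight; thus $(GG')^\omega=G^\omega G'^\omega$. We freely multiply $P$ and $C$ by nonzero constants. We often use that a nonconstant polynomial in one variable cannot be even or odd about two different points, since it would then be periodic.

\section{Preliminaries}\label{sec:prelim}

\subsection{The phase factor}
The sums \eqref{eq:SN} commute with linear substitutions. So we may change linear coordinates, and we may restrict to linear subspaces. The functions $P(p\pm q)$ do not vanish identically on $V^2$ \cite[Lemma~2.2]{ShiII}. Hence the \emph{phase factor}
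\[
A(p,q):=-P(p-q)/P(p+q)
\]
is a nonzero rational function on $V^2$. With $A_{ij}:=A(p_i,p_j)$, division of $S_3$ by $-2\prod_{i<j}P(p_i+p_j)$ turns the 3SC into the identity of rational functions
\begin{equation}\label{eq:norm}
P(p_1+p_2+p_3)A_{12}A_{13}A_{23}+\sum_{l=1}^3P(p_i+p_j-p_l)\,A_{ij}=0,\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}
For a fixed phase factor, \eqref{eq:norm} is linear in $P$. A special role is played by the Sawada--Kotera phase factor
\[
\SK(x,y):=\Bigl(\frac{x-y}{x+y}\Bigr)^2\,\frac{x^2-xy+y^2}{x^2+xy+y^2}=\Bigl(\frac{x-y}{x+y}\Bigr)^3\,\frac{x^3+y^3}{x^3-y^3}.
\]

\subsection{Quoted results}\label{subsec:quoted}
\begin{enumerate}
\item[(K1)] \emph{Limits} \cite[Lemma~9.1]{ShiII}. Let $G$ be a nonconstant polynomial, possibly reducible. If $S_3[P]=0$ on $V(G)^3$, then $S_3[P^\omega]=0$ on $V(G^\omega)^3$. In particular, if $P$ is a solution on $V(C)$, then $P^\omega$ is a solution on every non-hyperplane component of $V(C^\omega)$.

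\item[(K2)] \emph{Cones} \cite[Corollary~3.3]{ShiII}. If $P$ is a solution on $V(C)$ and the top homogeneous part of $C$ is not a product of linear forms, then $P$ is a quadratic form.

\item[(K3)] \emph{Newton polygons} \cite[Corollary~9.19]{ShiII}. If $s=2$ and $V(C)$ carries a solution, then each edge of the Newton polygon of $C$ has one of the directions $(1,0)$, $(0,1)$, $(1,\pm1)$, $(m,-1)$, $(1,-m)$, with $m\in\{2,3,5\}$.

\item[(K4)] \emph{Quadrics} \cite[Theorems~9.14, 9.15 and~9.17]{ShiI}. If an even quadric with $C(0)\ne0$ carries a solution, then $C=uv-1$ in suitable coordinates. Every solution on it is $(uv-1)B$, where $B\in\cB$ or $B$ is a quadratic form in $u,v$. The solutions on the plane parabola $v=u^2$ are the multiples of $u^4-v^2$.

\item[(K5)] \emph{Graphs} \cite[Theorems~6.2, 7.3 and~9.2]{ShiII}. If the graph $v=q(u)$ of a cubic polynomial carries a solution, then $q$ is odd. For every $s$, the solutions on the graph of an odd cubic, respectively an odd quintic, are in suitable coordinates exactly those of (II), respectively (III). In particular the solutions on the plane curve $V(F)$ which are homogeneous for the weights $(1,3)$ are the multiples of $F^\mu H$ with $\mu$ odd and $H\in\cH$.

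\item[(K6)] \emph{Two cases of branches} \cite[Theorem~9.6(b),(c)]{ShiII}. Let $s=2$ and let $P$ be a solution on $V(C)$. If $u^5-v$ divides $C^{(1,5)}$, then $V$ is the graph of an odd quintic. If $C^{(1,3)}$ has two factors $u^3-cv$ with different $c\ne0$, then $P=\PD(u,v,au+bv)$ in suitable coordinates.

\item[(K7)] \emph{Sufficiency.} For a quadratic form and for each polynomial \eqref{eq:list}, all $S_N$ vanish on the whole dispersion variety; see \cite{Satsuma} for $\PA$, and \cite[Theorem~3.1, Proposition~9.14, Theorem~9.23]{ShiII} for the others. All $N$SC hold on $V$ for (II) with $n=0$, for (III) and for (V) \cite[Theorems~6.2 and~7.3, Proposition~9.25]{ShiII}, and for (IV) \cite[Section~9]{ShiI}. For (II) with $n\ge1$ the 3SC holds and the 4SC fails \cite[Theorems~6.2 and~6.18]{ShiII}. The phase factor of every $P_{\alpha,\beta}$ on $V(W)$ is the function \eqref{eq:sww} below with $c^2=-1$ \cite[Proposition~9.25]{ShiII}.
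\end{enumerate}

\subsection{Branches at infinity}
From here to the end of Section~\ref{sec:hyperbolic}, $s=2$ and $P$ is a solution on the curve $V=V(C)$. A \emph{branch} always means a branch at infinity.

Given a branch of $V$, choose coordinates in which $v\to\infty$ and $u/v\to0$ along it. Then $u\sim cv^\kappa$ with $c\ne0$ and a rational $\kappa<1$, and the Newton polygon of $C$ has an edge of direction $(1,-\kappa)$. By (K3), the branch is of one of three kinds:
\begin{itemize}
\item \emph{parabolic}: $v\sim c'u^m$ with $c'\neq0$ and $m\in\{2,3,5\}$;
\item \emph{displaced}: $u\to c\ne0$, so that its asymptote misses the origin;
\item \emph{hyperbolic}: $uv\to\rho\ne0$.
\end{itemize}

\section{One momentum at infinity}\label{sec:infinity}

\subsection{An identity}
For a polynomial $\phi$ in any number of variables put
\[
G_\phi(p,q):=\phi(p+q)\,\phi(-p)\,\phi(-q)+\phi(-p-q)\,\phi(p)\,\phi(q).
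\]
If $E$ and $O$ are the even and the odd part of $\phi$, and subscripts denote arguments, then
\begin{equation}\label{eq:EO}
\tfrac12G_\phi(p,q)=E_{p+q}E_pE_q+E_{p+q}O_pO_q-O_{p+q}E_pO_q-O_{p+q}O_pE_q .
\end{equation}
Taking $\sg_3=1$ in \eqref{eq:SN} and using that $P$ is even, we get
\begin{equation}\label{eq:key}
\tfrac12S_3[P](p,q,r)=P(p-q)\,G_\phi(p,q)+P(p+q)\,G_\phi(p,-q),\qquad\phi:=P(r+\cdot\,).
\end{equation}
So the 3SC says that $A(p,q)\,G_\phi(p,q)=G_\phi(p,-q)$ for every $r\in V$. The phase factor does not involve $r$, so we may pass to limits of $\phi$.

\begin{lemma}[One variable]\label{lem:one}
Let $f\in\C[x]$ have degree $n$ and $f(0)=0$, and suppose that $f$ is not odd. Then $G_f\ne0$, and $a_f(x,y):=G_f(x,-y)/G_f(x,y)$ has the following properties.
\begin{enumerate}
\item[\textup{(a)}] For generic $y$, $a_f(x,y)\to1$ as $x\to\infty$.
\item[\textup{(b)}] If $f=f_3x^3+f_2x^2+f_1x$, then
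\[
a_f(x,y)=\Bigl(\frac{x-y}{x+y}\Bigr)^2\,\frac{f_3^2(x^2-xy+y^2)+3f_1f_3-f_2^2}{f_3^2(x^2+xy+y^2)+3f_1f_3-f_2^2}.
\]
\item[\textup{(c)}] If $a_f^\infty(x,y):=\lim_{\lambda\to\infty}a_f(\lambda x,\lambda y)$ equals $\SK(x,y)$, then $n=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $x^{2n}$ in $G_f(x,y)$ is a nonzero multiple of $f(y)+f(-y)$, which is nonzero and even in $y$. This gives $G_f\ne0$ and (a). For (b), we have $f_2\ne0$, and \eqref{eq:EO} gives
\[
G_f=2f_2\,x^2y^2(x+y)^2\bigl[f_2^2-3f_1f_3-f_3^2(x^2+xy+y^2)\bigr].
\]

(c) If $n$ is even, the top homogeneous part of $G_f$ is a multiple of $(xy(x+y))^n$. If $n$ is odd, let $n-j$ be the degree of the even part of $f$, so that $j$ is odd. By \eqref{eq:EO} the top part of $G_f$ is then a multiple of
\[
\bigl(xy(x+y)\bigr)^{n-j}\,\bigl[(x+y)^j(x^j+y^j)-x^jy^j\bigr].
\]
At $x=1$ the bracket is $(1+y)^j+O(y^{j+1})$. So if $n$ is even or $j\ge3$, then $a_f^\infty(1,y)=\bigl(\frac{1-y}{1+y}\bigr)^n+O(y^4)$. On the other hand $\SK(1,y)=\bigl(\frac{1-y}{1+y}\bigr)^3(1+2y^3)+O(y^4)$. The coefficients of $y$ agree only for $n=3$, and then those of $y^3$ differ. Hence $n$ is odd and $j=1$, so that
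\[
a_f^\infty=\Bigl(\frac{x-y}{x+y}\Bigr)^{n-1}\,\frac{x^2-xy+y^2}{x^2+xy+y^2},
\]
and $n=3$.
\end{proof}

\subsection{Asymptotes}
Write
\begin{equation}\label{eq:g}
P=g(u)\,v^J+\sum_{j<J}g_j(u)\,v^j,\qquad g\ne0 .
\end{equation}
Since $P$ is even, $g$ has the parity of $J$, and $g_j$ that of $j$. We call a branch $\gamma$ of $V(P)$ \emph{admissible} if $S_3[P]$ vanishes on $V\times V\times\gamma$. The branches of $V$ are admissible; other admissible branches occur only in Section~\ref{sec:whole}.

\begin{lemma}[Asymptotes]\label{lem:asym}
Let $\gamma$ be an admissible branch along which $u\to c\in\C$ and $v\to\infty$, and put $f(x):=g(c+x)$. Then $f(0)=0$, and the following hold.
\begin{enumerate}
\item[\textup{(a)}] For generic $q\in V$ and $y:=u(q)$, we have $A(r,q)\to-f(-y)/f(y)$ as $r\to\infty$ on $\gamma$.
\item[\textup{(b)}] If $f$ is not odd, then $A(p,q)=a_f\bigl(u(p),u(q)\bigr)$ on $V^2$. If $c\ne0$, then $f$ is not odd.
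\item[\textup{(c)}] If $\gamma$ is a branch of $V$, then $\deg g\ne2$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $r\to\infty$ on $\gamma$, the polynomial $v(r)^{-J}P(r+\cdot\,)$ tends to $f(u)$, and it vanishes at the origin. This gives $f(0)=0$ and (a).

In the limit, \eqref{eq:key} becomes $A(p,q)\,G_f(x,y)=G_f(x,-y)$ with $x=u(p)$ and $y=u(q)$. Since $u$ is not constant on $V$, the first part of (b) follows. The polynomial $g$ is nonconstant, and it is even or odd about $0$. So it is not odd about a point $c\ne0$.

If $\deg g=2$, we may take $g=u^2-c^2$ and $f=x^2+2cx$. By (b) and Lemma~\ref{lem:one}(b), $A=\bigl(\frac{x-y}{x+y}\bigr)^2$. If $\gamma$ is a branch of $V$, then (a) gives $\bigl(\frac{c-y}{c+y}\bigr)^2=\frac{2c-y}{2c+y}$ for all $y$. This is false for $y\to\infty$.
\end{proof}

\subsection{Hyperbolic branches}
Let $D:=\deg P$, and let $P_D$ be the top homogeneous part of $P$.

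\begin{lemma}[Hyperbolic branches]\label{lem:hyp}
Let $p(\lambda)=\lambda d+O(1/\lambda)$ describe a hyperbolic branch of $V$ with direction $d$.
\begin{enumerate}
\item[\textup{(a)}] For generic $x,y$, we have $A\bigl(p(\lambda x),p(\lambda y)\bigr)\to\SK(x,y)$ as $\lambda\to\infty$.
\item[\textup{(b)}] Let $d'\notin\C d$ be the direction of an admissible branch, and put $\pi(x):=P_D(xd+d')$. Then either $\pi$ is odd, or $\pi=f_3x^3+f_2x^2+f_1x$ with $f_2^2=3f_1f_3\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose coordinates with $d=(0,1)$ and $uv\to1$ along the branch, and let $\omega=(-1,1)$. Then $uv-1$ divides $C^\omega$. The limit in question is the phase factor of $P^\omega$ at the points $(1/x,x)$ and $(1/y,y)$.

By (K1) and (K4), $P^\omega=(z-1)B$, where $B$ is $\omega$-homogeneous. If $B\notin\cB$, then $B$ is a multiple of $uv$. But $uv(uv-1)$ is not a solution, by Lemma~\ref{lem:asym}(c). So $B\in\cB$. At the point $(1/x,x)-(1/y,y)$ we have $v=x-y$, $u=-(x-y)/(xy)$ and
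\[
z=-\frac{(x-y)^2}{xy},\quad z-1=-\frac{x^2-xy+y^2}{xy},\quad z-2=-\frac{x^2+y^2}{xy},\quad z-4=-\frac{(x+y)^2}{xy}.
\]
Hence each of the nine generators of $\cB$ equals $(x-y)^2$ times a function which is even in $y$. It follows that
\begin{equation}\label{eq:BSK}
(z-1)B\ \text{ has the phase factor }\SK(x,y)\text{ for all }B\in\cB\setminus\{0\}.
\end{equation}

(b) We have $\pi\ne0$ and $\pi(0)=P_D(d')=0$. In \eqref{eq:key} take $p=p(\lambda x)$, $q=p(\lambda y)$, and a point $r=\lambda d'+o(\lambda)$ of the admissible branch. Then $\lambda^{-3D}G_\phi(p,\pm q)\to G_\pi(x,\pm y)$. With (a) this gives $\SK(x,y)\,G_\pi(x,y)=G_\pi(x,-y)$. If $\pi$ is not odd, then $a_\pi=\SK$. Lemma~\ref{lem:one}(c) gives $\deg\pi=3$, and Lemma~\ref{lem:one}(b) gives $f_2^2=3f_1f_3$, where $f_2\neq0$.
\end{proof}

\section{Curves with a parabolic branch}\label{sec:parabolic}

\begin{proposition}\label{prop:par}
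If $V$ has a parabolic branch, then in suitable coordinates $P$ is one of
\[
u^4+Q,\qquad u^3v+Q,\qquad\PD(u,v,au+bv),
\]
or $V$ is the graph of an odd cubic or of an odd quintic.
\end{proposition}

Scale the coordinates so that $v\sim u^m$ along the branch, and let $\omega=(1,m)$. Then $u^m-v$ divides $C^\omega$. For $m=5$ the proposition is contained in (K6). For $m=2$, (K1) and (K4) give $P^\omega=u^4-v^2$. The even monomials of smaller positive weight are $u^2$ and $uv$, so $P=u^4+Q$.

In the rest of this section $m=3$. By (K1) and (K5),
\[
P^\omega=F^\mu H,\qquad\mu\text{ odd},\quad H\in\cH .
\]
The difficulty is that $\mu$ is not bounded a priori, even if $C$ is a simple factor of $P$.

Let $\delta\in\{0,1,2\}$ and $\nu\in\{0,1\}$ be the multiplicities of $u$ and of $u^3-4v$ in $H$, and let $w$ be the weight of $P^\omega$. Since $\delta<3$, the degree $J$ in \eqref{eq:g} is also the degree of $P^\omega$ in $v$. Inspection of $\cH$ gives
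\begin{equation}\label{eq:numerics}
\deg g=\delta,\qquad w=3J+\delta,\qquad\deg g_j\le w-3j,\qquad J+\delta=\mu+1+2\nu .
\end{equation}

\subsection{Vertical asymptotes}

\begin{lemma}\label{lem:vertical}
$C^\omega$ is not divisible by $u$.
\end{lemma}
\begin{proof}
Suppose that it is. The multiplicity of $u$ in $C^\omega$ is at most two, so it equals the degree of the leading coefficient of $C$ with respect to $v$. This coefficient therefore has a zero $c$, and $V$ has a branch with $u\to c$ and $v\to\infty$. By Lemma~\ref{lem:asym}, $g(c)=0$ and $\delta\neq2$. Hence $\delta=1$, $H\in\{H_1,H_7\}$, and we may take $g=u$. Then $c=0$, so the branch is hyperbolic, say $uv\to\rho$.

The polynomial $g_{J-1}$ is even of degree at most four. Its coefficient $\beta$ of $u^4$ is read off from $P^\omega$. It is $-\mu$ for $H_1$ and $-(\mu+\frac14-\frac12)$ for $H_7$, so $\beta\ne0$. Let $r$ be the point of the branch with $v(r)=\lambda$. Then
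\[
\phi:=\lambda^{-J}P(r+\cdot\,)=u+\lambda^{-1}\bigl[\rho+Juv+g_{J-1}(u)\bigr]+o(\lambda^{-1}).
\]
Since $\phi(0)=0$, the bracket is $\beta u^4+uL$ with a linear form $L$. With $x=u(p)$ and $y=u(q)$, formula \eqref{eq:EO} gives
\[
\lambda\,G_\phi(p,q)\longrightarrow2\beta\,xy(x+y)\bigl[(x+y)^3-x^3-y^3\bigr]=6\beta\,x^2y^2(x+y)^2 .
\]
By \eqref{eq:key}, $A=\bigl(\frac{x-y}{x+y}\bigr)^2$ on all of $V^2$. This contradicts Lemma~\ref{lem:hyp}(a) for the same branch.
\end{proof}

\subsection{Clusters of cubic branches}

\begin{lemma}[Clusters]\label{lem:cluster}
If $C^\omega$ is a multiple of $F^k$, then $k=1$.
\end{lemma}
\begin{proof}
Suppose that $k\ge2$. The roots $v_1(u),\dots,v_k(u)$ of $C(u,\cdot\,)$ are Puiseux series of the form $u^3+o(u^3)$. We fix determinations of all Puiseux series near the positive real axis. The coefficient of $v^k$ in $C$ is constant, so $\prod_{b\ne b'}(v_b-v_{b'})$ is a nonzero polynomial in $u$. Therefore the differences of the roots do not all tend to zero. So there is $\kappa\in[0,3)$ with
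\[
v_b(u)-v_1(u)=\theta_b\,u^\kappa+o(u^\kappa),\qquad\theta_1=0,
\]
and, after renumbering, $\theta:=\theta_2\ne0$. For real $\lambda\to+\infty$ put $\eta:=\lambda^{(\kappa-3)/2}$ and $\eps:=\lambda\eta$. Then
\[
\lambda\eps^2=\lambda^\kappa,\qquad\eta\to0,\qquad\lambda\eps\to\infty .
\]

Choose indices $b_1,b_2,b_3$, not necessarily distinct, and write $t_i:=\theta_{b_i}$. For generic $x_1,x_2,x_3\in\C$ let $p_i\in V$ be the point with $u=\lambda+\eps x_i$ and $v=v_{b_i}(u)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
v(p_i)=v_1(\lambda)+v_1'(\lambda)\,\eps x_i+\lambda^\kappa\bigl(3x_i^2+t_i+o(1)\bigr),\qquad v_1'(\lambda)\sim3\lambda^2 .
\end{equation}
We determine the leading term of \eqref{eq:norm} at $(p_1,p_2,p_3)$.

\emph{Step 1: sums.} Factor $P=g(u)\prod_{m=1}^J(v-y_m(u))$ with Puiseux series $y_m$. For $N\in\{1,2\}$ consider points with
\[
u\sim N\lambda,\qquad v=Nv_1(u/N)+\lambda^\kappa\bigl(t+o(1)\bigr).
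\]
If $Nv_1(u/N)-y_m(u)=O(u^\kappa)$, the factor $v-y_m(u)$ equals $\lambda^\kappa(t-\mathrm{const}+o(1))$. Otherwise it is asymptotic to a nonzero constant, independent of $t$, times a higher power of $\lambda$. This power is $\lambda^3$ for all but $\mu$ of the factors if $N=1$, and for all but $\nu$ of them if $N=2$. Hence at these points
\[
P=c_N\,\lambda^{e_N}\bigl(h_N(t)+o(1)\bigr)
\]
with $c_N\ne0$ and monic polynomials $h_N$. Since $\lambda^{\kappa-3}=\eta^2$,
\begin{equation}\label{eq:sizes}
\lambda^{e_1}\ge\lambda^w\eta^{2\mu},\qquad\lambda^{e_2}\ge\lambda^w\eta^{2\nu},\qquad\deg h_2\le1,\qquad\deg h_1\ge1 .
\end{equation}
The last inequality holds because $v_1$ is one of the $y_m$. By \eqref{eq:taylor}, the points $p_i+p_j-p_l$ and $p_i+p_j$ are of this form, with
\[
N=1,\ \ t=t_i+t_j-t_l-6(x_i-x_l)(x_j-x_l),\qquad\text{and}\qquad N=2,\ \ t=t_i+t_j+\tfrac32(x_i-x_j)^2,
\]
respectively. Moreover $P(p_1+p_2+p_3)=O(\lambda^w)$.

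\emph{Step 2: differences.} Put $x:=x_i-x_j$. The point $p_i-p_j$ has $u=\eps x$ and $v\sim3\lambda^2\eps x$. We claim that there the term $g(u)v^J$ dominates \eqref{eq:g}.
\begin{itemize}
\item If $\eps\ge1$, then $g(u)$ has the exact order $\eps^\delta$. The claim follows from \eqref{eq:numerics}, because $u^3/v=O(\eta^2)$.
\item If $\eps\to0$, then $|g(u)|\ge\mathrm{const}\cdot\eps^\delta$, and $uv\to\infty$ because $\lambda\eps\to\infty$. This proves the claim for $\delta\le1$. For $\delta=2$ we use in addition that $g_{J-1}$ is odd, so that $g_{J-1}(u)=O(\eps)$.
\end{itemize}
Consequently
\[
P(p_i-p_j)=c_0\,\lambda^{e_0}\bigl(n(x_i-x_j)+o(1)\bigr),\qquad c_0\ne0 .
\]
Here $n(x)$ is $x^J$ times $g(x)$ or times one of its monomials. Since $\deg g\le2$, it is a nonzero polynomial in $x^2$ which vanishes for at most two values of $x^2$. By \eqref{eq:numerics} and $\eta\eps^{-2}=1/(\lambda\eps)\to0$,
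\[
\lambda^{e_0}=O\bigl((\lambda^2\eps)^J\eps^\delta\max(1,\eps^{-2})\bigr)=O\bigl(\lambda^w\eta^{\mu+1+2\nu}\max(1,\eps^{-2})\bigr)=o\bigl(\lambda^w\eta^{\mu+2\nu}\bigr).
\]

\emph{Step 3: the limit equation.} Each $A_{ij}$ has the exact order $\lambda^{e_0-e_2}$, which is $o(\eta^\mu)$ by \eqref{eq:sizes}. Hence the first term of \eqref{eq:norm} is $o(\lambda^w\eta^{2\mu}\lambda^{e_0-e_2})=o(\lambda^{e_1+e_0-e_2})$. Dividing \eqref{eq:norm} by $\lambda^{e_1+e_0-e_2}$ and passing to the limit, we obtain
\begin{equation}\label{eq:local}
\sum_{l=1}^3h_1\bigl(t_i+t_j-t_l-6(x_i-x_l)(x_j-x_l)\bigr)\,\frac{n(x_i-x_j)}{h_2\bigl(t_i+t_j+\frac32(x_i-x_j)^2\bigr)}=0 .
\end{equation}
The polynomials $h_1,h_2,n$ do not depend on the choice of $b_1,b_2,b_3$.

\emph{Step 4: contradiction.} Suppose first that $h_2(t)=t-t_0$. Only the term with $l=3$ can have a pole along a plane $x_1-x_2=\mathrm{const}$, and its factor $h_1$ does not vanish identically on such a plane. So $\frac32x^2+t_1+t_2-t_0$ divides $n(x)$. We may choose $t_1+t_2=0$, $\theta$ or $2\theta$. Thus $n$ vanishes for three different values of $x^2$, which is impossible.

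Suppose now that $h_2=1$. Take $b_1=b_2=b_3$, equal to $1$ or to $2$. Then \eqref{eq:local} shows that $h_1(t)$ and $h_1(\theta+t)$ both solve the linear equation
\[
\sum_{l=1}^3h\bigl(-6(x_i-x_l)(x_j-x_l)\bigr)\,n(x_i-x_j)=0
\]
for an unknown polynomial $h$. So does their difference, which is nonzero of degree $\deg h_1-1$. Hence some nonzero solution $h$ has an even degree $m$. For this $h$ the top homogeneous part of the left-hand side is a nonzero multiple of
\[
\sum_{l=1}^3\bigl[(x_i-x_l)(x_j-x_l)\bigr]^m\,(x_i-x_j)^{\deg n}.
\]
Both exponents are even, so this sum is positive at distinct real $x_1,x_2,x_3$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:par} for \texorpdfstring{$m=3$}{m=3}}
If $C^\omega$ has a factor $u^3-cv$ with $c\ne0,1$, apply (K6). Otherwise, since $C^\omega$ divides $F^\mu H$, Lemma~\ref{lem:vertical} leaves $C^\omega=F^k$ or $C^\omega=vF^k$. In the first case $k=1$ by Lemma~\ref{lem:cluster}. Then $V$ is the graph of a cubic, which is odd by (K5).

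In the second case $H=v$, and we adapt the proof of \cite[Theorem~9.6(d)]{ShiII}. The polynomial $P(u,\cdot\,)$ has exactly one root which is $o(u^3)$, and this root describes a branch of $V$. Being unique, it is a Laurent series in $1/u$, and it is odd because $P$ is even. After a substitution $v\mapsto v+\alpha u$ it tends to zero. So the branch is hyperbolic, say $uv\to\rho$.

We have $\deg g_1=3\mu$, and the coefficient of $v^j$ in $P$ has degree at most $3(\mu+1-j)$. So among the monomials of $P$ which contain $v$, only $u^{3\mu}v$ has the highest weight for $(1,-1)$. Since $uv-\rho$ divides $P^{(1,-1)}$, the latter is a multiple of $u^{3\mu-1}(uv-\rho)$. By (K1) and (K4), $3\mu-1=2$. Thus $P^\omega=vF$ and
\[
P=vF+\alpha'u^4+\beta'uv+\gamma'u^2=u^3(v+\alpha'u)+Q .\qquad\qed
\]

\section{Curves with a displaced branch}\label{sec:displaced}

\begin{proposition}\label{prop:disp}
If $V$ has a displaced branch and no parabolic branch, then $V=V(W)$ and $P=P_{\alpha,\beta}$ in suitable coordinates.
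\end{proposition}
\begin{proof}
Let $u\to c\ne0$ along the displaced branch. By Lemma~\ref{lem:asym}(b), $A(p,q)=a_f(u(p),u(q))$ with $f=g(c+\cdot\,)$.

\emph{Step 1: the phase factor.} The function $u$ is not constant on $V$, so there is a branch along which $u\to\infty$. Along any such branch $A(r,q)\to1$ for generic $q$, by Lemma~\ref{lem:one}(a). On a displaced branch this limit is not identically $1$, by Lemma~\ref{lem:asym}(a),(b). So every branch with $u\to\infty$ is hyperbolic.

Lemma~\ref{lem:hyp}(a) now gives $a_f^\infty=\SK$, and Lemma~\ref{lem:one}(c) gives $\deg g=3$. Hence $J$ is odd, we may take $g=u(u^2-c^2)$, and $f=x^3+3cx^2+2c^2x$. By Lemma~\ref{lem:one}(b),
\begin{equation}\label{eq:sww}
A(p,q)=a(x,y):=\Bigl(\frac{x-y}{x+y}\Bigr)^2\,\frac{x^2-xy+y^2-3c^2}{x^2+xy+y^2-3c^2},\qquad x=u(p),\quad y=u(q).
\end{equation}

\emph{Step 2: $V$ is the graph of a rational function.} Suppose that for generic $x$ there are two points $p_1\ne p_2$ of $V$ with $u=x$, and write $p_1-p_2=(0,t)$. Insert \eqref{eq:sww} into \eqref{eq:norm} and evaluate at $(p_1,p_2,q)$. Here $A_{12}=0$ and $A_{13}=A_{23}$, so
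\[
P\bigl(q+(0,t)\bigr)+P\bigl(q-(0,t)\bigr)=0\qquad\text{for all }q\in V .
\]
Infinitely many values of $t$ occur. Otherwise $V$ would meet one of its translates in infinitely many points, would be invariant under that translation, and would be a line. So the identity holds for all $t$. Then $P(x,\cdot\,)$ is odd about both $v(p_1)$ and $v(p_2)$, and hence zero, for generic $x$. This is absurd.

Thus $V$ is given by $v=h(u)$ with $h$ rational. The branch with $u\to\infty$ is hyperbolic, so after a substitution $v\mapsto v+\alpha u$ we have $h(\infty)=0$. The poles of $h$ are among the zeros $0,\pm c$ of $g$, and these zeros are simple. We apply the implicit function theorem to $v^{-J}P=g(u)+O(1/v)$. It shows that each zero of $g$ is approached by exactly one branch of $V(P)$, and that on this branch $u$ is a holomorphic function of $1/v$. So the poles of $h$ are simple.

A pole at $0$ would be a hyperbolic branch. This contradicts Lemma~\ref{lem:hyp}(a), because $a(\eps x,\eps y)\to\bigl(\frac{x-y}{x+y}\bigr)^2$ as $\eps\to0$. Hence
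\[
h(u)=\frac{b}{u-c}+\frac{b'}{u+c},\qquad b\ne0 .
\]
If $b'\ne0$, then the component $-V$ of $V(P)$ also has a branch with $u\to c$. In that case $-V=V$ and $b'=b$.

\emph{Step 3: the degree in $v$.} Let $p_i\in V$ be the points with $u=c+\eps x_i$, for $i=1,2$, and let $\eps\to0$. Then $v(p_i)=b/(\eps x_i)+O(1)$. Write $v_\pm:=v(p_1\pm p_2)$. From \eqref{eq:g}, $g(2c)=6c^3$ and $g'(0)=-c^2$ we get, for generic $x_1,x_2$,
\[
P(p_1+p_2)\sim6c^3v_+^J,\qquad P(p_1-p_2)\sim v_-^{J-1}\Bigl[c^2b\,\frac{(x_1-x_2)^2}{x_1x_2}+g_{J-1}(0)\Bigr].
\]
We compute the limit of $-A(p_1,p_2)/\eps$ from these formulas and from \eqref{eq:sww}. This gives
\[
\Bigl(\frac{x_1-x_2}{x_1+x_2}\Bigr)^{J-1}\,\frac{c^2b\,(x_1-x_2)^2+g_{J-1}(0)\,x_1x_2}{6c^3b\,(x_1+x_2)}=\frac{(x_1-x_2)^2}{6c\,(x_1+x_2)}.
\]
Comparing the orders of vanishing at $x_1=x_2$, we find that
\begin{equation}\label{eq:J}
J=1,\qquad\text{or}\qquad J=3\ \text{ and }\ g_2(0)\ne0 .
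\end{equation}

\emph{Step 4: conclusion.} Suppose that $b'=0$. Then $P$ vanishes on $V$ and on $-V\neq V$, so it is divisible by $(uv-b)^2-c^2v^2$. Hence $J=3$ and the cofactor is $uv+k(u)$ with a polynomial $k$. Since $P(0)=0$, we have $k(0)=0$. Therefore $g_2(0)=-c^2k(0)=0$, contrary to \eqref{eq:J}.

So $b'=b$. After scaling $u$ and $v$ we have $V=V(W)$ and $c^2=-1$, and $g$ is a multiple of $u(u^2+1)$. If $J=1$, then $P=\alpha uW$. If $J=3$, choose $\beta$ so that $P':=P-\beta P_{0,1}$ has degree less than three in $v$. Both $P$ and $P_{0,1}$ are solutions with the phase factor \eqref{eq:sww}, by (K7). As \eqref{eq:norm} is linear, $P'$ is zero or a solution. Steps~1--3 apply to $P'$ and give $P'=\alpha uW$.
\end{proof}

\section{Curves with only hyperbolic branches}\label{sec:hyperbolic}

\begin{proposition}\label{prop:allhyp}
If all branches of $V$ are hyperbolic, then in suitable coordinates either $C=uv-1$, or $\deg C\ge3$ and $P=\PC_{a,b,c}$.
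\end{proposition}
\begin{proof}
A polynomial which is bounded along all branches of $V$ is constant on $V$. If $V$ had only one asymptote, this would apply to its linear equation, and $V$ would be a line. If $V$ has exactly two asymptotes, say $u=0$ and $v=0$, it applies to $uv$. Then $C=uv-1$ after scaling.

Otherwise $V$ has three asymptotic directions $d_1,d_2,d_3$, and $\deg C\ge3$. Put $\pi_j(x):=P_D(xd_1+d_j)$ for $j=2,3$. We have $d_3=\alpha d_2+\beta d_1$ with $\alpha\beta\ne0$, so $\pi_3(x)=\alpha^D\pi_2\bigl((x+\beta)/\alpha\bigr)$. Hence $\pi_2$ and $\pi_3$ are not both odd; say $\pi_2$ is not. By Lemma~\ref{lem:hyp}(b),
\[
P_D(xd_1+yd_2)=x\,y^{D-3}\,(f_3x^2+f_2xy+f_1y^2),\qquad f_2^2=3f_1f_3\ne0 .
\]
So $P_D$ has a zero of order $D-3$ in the direction $d_1$ and a simple zero in the direction $d_2$. But $d_1$ was an arbitrary asymptotic direction, so the order at $d_2$ is also $D-3$. Thus $D=4$. A scaling of $x$ and $y$ turns $P_4$ into $XT(X^2+\sqrt3XT+T^2)$, and $P-P_4$ is a quadratic form.
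\end{proof}

The same lemma places the quadratic cofactors of (K4) in our list.

\begin{lemma}\label{lem:quadcof}
Every solution on $uv=1$ belongs to \textup{(I)} or \textup{(IV)}.
\end{lemma}
\begin{proof}
By (K4) we need only consider $P=(uv-1)(au^2+buv+cv^2)$ with $b\ne0$. Apply Lemma~\ref{lem:hyp}(b) with $d=(1,0)$ and $d'=(0,1)$. The polynomial $\pi=ax^3+bx^2+cx$ is not odd, so $b^2=3ac$. As above, $P$ is equivalent to a polynomial $\PC_{a',b',c'}$.
\end{proof}

\section{Any number of variables}\label{sec:general}

\subsection{Two lemmas on quartics}
The 3SC on plane sections does not imply the 3SC in $\C^s$. The next two lemmas supply the conditions which plane sections miss. They rest on Table~\ref{tab}. In each row the three points lie on the zero set of the nonlinear irreducible factor of $P$. The fourth column lists the values of $P$ at $p_1+p_2+p_3$, $p_1+p_2-p_3$, $p_1-p_2+p_3$ and $-p_1+p_2+p_3$. The last column is the left-hand side of \eqref{eq:norm}. All values $P(p_i+p_j)$ are nonzero, so $S_3\ne0$ in each row.

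\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llllr@{}}
\toprule
$P$ & $p_1,\ p_2,\ p_3$ & $A_{12},A_{13},A_{23}$ & values of $P$ & \eqref{eq:norm}\\
\midrule
$X^4-T^2-Y^2$ & $(1,1,0),\ (1,-1,0),\ (1,0,1)$ & $\frac14,\ \frac17,\ \frac17$ & $80,\ 0,\ -4,\ -4$ & $-\frac{36}{49}$\\
$X^3T-Y^2$ & $(1,1,1),\ (1,1,-1),\ (1,0,0)$ & $\frac14,\ \frac17,\ \frac17$ & $54,\ 2,\ -4,\ -4$ & $-\frac{18}{49}$\\
$X(X^2T+Y)$ & $(1,1,-1),\ (1,0,0),\ (2,1,-4)$ & $0,\ \frac1{13},\ \frac15$ & $108,\ 0,\ 6,\ -6$ & $-\frac{48}{65}$\\
\bottomrule
\end{tabular}

\vspace{6pt}
\caption{Three quartics which fail the 3SC. Points are written as $(X,T,Y)$.}\label{tab}
\end{table}

If a quartic $P=CK$ is a solution on $V(C)$, then $\deg K\le2$. So an irreducible factor of $P^\omega$ of degree at least three divides $C^\omega$. By (K1), $P^\omega$ is a solution on the zero set of such a factor.

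\begin{lemma}\label{lem:KP}
If $X^4+Q$ is a solution, then the restriction of $Q$ to $X=0$ has rank at most one.
\end{lemma}
\begin{proof}
Let $Q_1$ be this restriction, and suppose that its rank is at least two. Give $X$ the weight $1$ and the other coordinates the weight $2$. Then $P^\omega=X^4+Q_1$, which is irreducible because $Q_1$ is squarefree. On a suitable three-dimensional subspace it equals $X^4-T^2-Y^2$. This contradicts the first row of Table~\ref{tab}.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $P=P_4(X,T)+Q$ be a solution, where $X,T$ are two of the coordinates and $T$ is a simple factor of the quartic form $P_4$. Then the restriction of $Q$ to $T=0$ is a multiple of $X^2$.
\end{lemma}
\begin{proof}
The form $P_4$ contains $X^3T$ but not $X^4$. Write the restriction as $aX^2+XL(\zeta)+Q_1(\zeta)$, where $\zeta$ stands for the remaining coordinates.

If $Q_1\ne0$, choose the coordinates $\zeta$ so that $Q_1$ contains the square of one of them, $Y$. Give $X,T,Y$ the weights $3,1,5$ and the other coordinates the weight $0$. After scaling, $P^\omega=X^3T-Y^2$.

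If $Q_1=0$ and $L\ne0$, take $Y:=L$ as a coordinate and use the weights $2,1,5$. After scaling, $P^\omega=X(X^2T+Y)$. Both conclusions contradict Table~\ref{tab}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}
The polynomials (I)--(V) are solutions by (K7). Conversely, let $P$ be a solution on $V(C)\subset\C^s$. If $C$ is homogeneous, then $P$ is a quadratic form by (K2). So assume that $V$ is not a cone.

For a generic two-dimensional linear subspace $\Pi$, the restrictions $P|_\Pi$ and $C|_\Pi$ have the same degrees as $P$ and $C$, and $C|_\Pi$ is irreducible. For $s=2$ this is trivial. For $s\ge3$ it is Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jouanolou} for the dominant projection $V\setminus\{0\}\to\mathbb P^{s-1}$.

So $P|_\Pi$ is a solution on the curve $V\cap\Pi$, and Propositions~\ref{prop:par}, \ref{prop:disp} and~\ref{prop:allhyp} apply. They leave seven possibilities, listed as (a)--(g) below; note that $P_{\alpha,0}$ is of the form $u^3v+Q$. One of them holds for a dense set of planes $\Pi$, in suitable coordinates on each plane.

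We use two elementary facts. First, a form which restricts to $u^av^b$, with $a\ne b$, on a dense set of planes is $\ell^a\ell'^{\,b}$ with linear forms $\ell,\ell'$. Indeed, its distinct irreducible factors remain squarefree and coprime on a generic plane. Second, if a form vanishes, or is divisible by a given power of a given linear form, on a dense set of planes, then the same is true on $\C^s$.

\emph{(a) $P|_\Pi=u^4+Q$.} Then $P=X^4+Q$. By Lemma~\ref{lem:KP}, $Q=XT+Y^2$ with linear forms $T,Y$. This is (I).

\emph{(b) $P|_\Pi=u^3v+Q$.} Then $P=X^3T+Q$ with $X,T$ independent. By Lemma~\ref{lem:simple}, $Q=aX^2+TY$ with a linear form $Y$. This is (I).

\emph{(c) $P|_\Pi=\PC_{a,b,c}$ and $\deg C\ge3$.} Here $P=P_4+Q$ and $\deg(P/C)\le1$. By (K2), $P_4=\ell_1\ell_2\ell_3\ell_4$ with pairwise non-proportional linear forms. The cross-ratio of their restrictions takes finitely many values on a dense set of planes, so it is a nonzero constant.

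Suppose that three of the forms, say $\ell_1,\ell_2,\ell_3$, are independent. Write $\ell_4=c_1\ell_1+c_2\ell_2+c_3\ell_3+\ell'$, where $\ell'$ is a form in complementary coordinates. On a plane where $\ell_3=\xi\ell_1+\eta\ell_2$ and $\ell'=\xi'\ell_1+\eta'\ell_2$, the cross-ratio is
\[
\frac{\xi\,(c_2+c_3\eta+\eta')}{\eta\,(c_1+c_3\xi+\xi')}.
\]
This is constant only if $\ell'=0$ and $c_1=c_2=0$, that is, if $\ell_4$ is proportional to $\ell_3$. That is excluded. So the four forms span a two-dimensional space, and $P_4=XT(X^2+\sqrt3XT+T^2)$ in suitable coordinates. Lemma~\ref{lem:simple}, applied to the factors $T$ and $X$, shows that $Q$ depends only on $X$ and $T$. This is (I).

\emph{(d) $P|_\Pi=\PD(u,v,au+bv)$.} The sextic part of $P$ is $X^6$ with a linear form $X$. Its quartic part is divisible by $X^3$, so it equals $5X^3T$ with a linear form $T$. Let $Q$ be its quadratic part. Then $Q+5T^2$ is divisible by $X$ on each of the planes, and hence equals $XY$ with a linear form $Y$. This is (I).

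\emph{(e) $V\cap\Pi$ is the graph of an odd cubic or quintic.} Then $C$ is odd, and its top part is $u^3$ or $u^5$ with a linear form $u$. In the second case its cubic part is divisible by $u^3$. The linear part of $C$ is not a multiple of $u$, because $C$ is irreducible. So $V$ is the graph of an odd cubic or quintic, and (K5) gives (II) or (III).

\emph{(f) $C|_\Pi=uv-1$.} Then $C$ is an even quadric with $C(0)\ne0$. By (K4) and Lemma~\ref{lem:quadcof} we obtain (I) or (IV).

\emph{(g) $C|_\Pi=W$ and $P|_\Pi=P_{\alpha,\beta}$ with $\beta\ne0$.} The polynomials $C$ and $K:=P/C$ are odd cubics. In suitable coordinates $(u,v,\zeta)$ on $\C^s$,
\[
C=u^2v+m_1u+m_2v+m(\zeta),\qquad K=\beta uv^2+k_1u+k_2v+k(\zeta),
\]
with linear forms $m,k$ and a constant $\beta\ne0$. On the plane $\zeta=u\xi+v\eta$ we have $C=u^2v+au+bv$, where $a=m_1+m(\xi)$ and $b=m_2+m(\eta)$. The coordinates in which this becomes a multiple of $W$ are $u/\sqrt b$ and $v\sqrt b/a$. So on this plane $K=\alpha u+\beta v(uv+2a)$ for some $\alpha$. Comparing the coefficients of $v$ gives
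\[
k_2+k(\eta)=2\beta\bigl(m_1+m(\xi)\bigr)
\]
for a dense set of pairs $(\xi,\eta)$. Hence $k=m=0$, and $P$ depends only on $u$ and $v$. This is (V). \qed

\subsection{Proof of Theorem~\ref{thm:1}}
By Theorem~\ref{thm:2} and (K7), a solution satisfies all $N$SC on $V$ unless it belongs to (II) with $n\ge1$. By (K5), these are exactly the solutions on a cubic graph $V(\ell_1^3-\ell_2)$ with multiplicity at least three. They fail the 4SC by (K7). \qed

\section{The whole dispersion variety}\label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By (K7), (iii) implies (ii), and (ii) contains (i). Assume (i). Then $P$ is a solution on a non-hyperplane component $V$, and we must examine the cases (II)--(V) of Theorem~\ref{thm:2}. Apart from (II) with a linear form $H$, we may take $s=2$. Every branch of $V(P)$ is now admissible. By (K1) with $G=P$, each $P^\omega$ is a solution on each of its own non-hyperplane components.

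\emph{Case \textup{(II)}.} Let $H$ be a linear form. For $n\ge1$ the 3SC fails on $V(H)\times V\times V$ \cite[Section~7]{ShiI}. For $n=0$ we have $P=\PB_0(u,H,-v)$.

If $H$ is not linear, then $H^{(1,3)}$ is a multiple of $H_3$, $H_5$, $H_7$, $H_9$ or $H_\varrho$. So it has a factor $u^3-cv$ with $c\in\{-2,4,-\varrho\}$. Apply (K5) to $P^{(1,3)}$ on the curve $u^3=cv$, in the variable $v'=cv$. It shows that $(u^3-v'/c)^{2n+1}$ divides a member of $\cH$. The binomial factors of these members are simple, and neither $u^3+\frac12v'$ nor $u^3-\frac14v'$ is among them. Hence $n=0$ and $H\in\Span(u,H_\varrho)$. Such a $P$ is a reduction of $\PD$ \cite[Remark~6.4(iv)]{ShiII}.

\emph{Case \textup{(III)}.} For $\beta\ne0$ the 3SC fails on the second component \cite[Remark~7.14(iii)]{ShiII}. For $\beta=0$, $P$ is a multiple of $\PD(u,\frac b5u,\frac{b^2}5u-v)$.

\emph{Case \textup{(IV)}.} We first note a consequence of (K4) and of the definition of $\cB$:
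\begin{itemize}
\item[$(*)$] if $u^j$ or $v^j$ times a cubic polynomial in $z$ is a solution on $z=\rho\ne0$, then $j\in\{0,2,4,6\}$ and the three roots of the cubic have the sum $(j+3)\rho$.
\end{itemize}
Let $\omega=\pm(1,-1)$, and suppose that $B^\omega$ is not a multiple of $u^2$ or of $v^2$. Then $P^\omega$ has the form considered in $(*)$. Applying $(*)$ to each nonzero root shows that all nonzero roots equal $1$. For $j>0$ this is incompatible with the sum $j+3$. For $j=0$ it is false, since $2$ is a root. Hence
\[
B=\alpha u^2+\beta z(z-2)+\gamma v^2,\qquad\text{with }\alpha\gamma\ne0\text{ if }\beta\ne0 .
\]

If $\beta\ne0$, then $g=u(\beta u^2+\gamma)$ in \eqref{eq:g}, and $V(P)$ has a branch with $u\to c$, where $c^2=-\gamma/\beta\ne0$. By Lemma~\ref{lem:asym}(b) the phase factor on $V$ is \eqref{eq:sww}. This contradicts \eqref{eq:BSK}, since $\SK(1/x,1/y)=\SK(x,y)$.

If $\beta=0$ and $\alpha\gamma\ne0$, then $V(P)$ contains the line through $d'=(e,1)$, where $\alpha e^2+\gamma=0$. For $d=(1,0)$ we find $\pi=\alpha x(x+e)(x+2e)$, contrary to Lemma~\ref{lem:hyp}(b). So, up to exchanging $u$ and $v$, $P$ is a multiple of $u^2(uv-1)=\PB_{-1}(u,v,0)$.

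\emph{Case \textup{(V)}.} If $\alpha=0$, then $P^{(1,-1)}$ is a multiple of $z(z+1)(z+2)$. This contradicts $(*)$ for $\rho=-2$.

If $\alpha\beta\ne0$, the leading coefficient of $P$ with respect to $u$ is $v(\beta v^2+\alpha)$. Apply Lemma~\ref{lem:asym}(b) with $u$ and $v$ exchanged. It shows that $A$ is a function of the form \eqref{eq:sww} of $v(p)$ and $v(q)$, so it vanishes at generic pairs with $v(p)=v(q)$. The points of $V(W)$ with $u=x$ and $u=1/x$ form such pairs. But by (K7) the phase factor there is $a(x,1/x)$ with $c^2=-1$, which is not identically zero.

So $\beta=0$, and $P$ is a multiple of $uW=\PB_1(u,v,u)$.
\end{proof}

\section{Discussion: what remains}

Theorems~\ref{thm:1} and~\ref{thm:2} settle the cases (1)--(6) left open in \cite[Section~10]{ShiII}. The exclusion of hyperplanes cannot be dropped. The 3SC does not imply the 4SC on an affine hyperplane component \cite[Proposition~10.1]{ShiI}, nor on the whole variety of $D_xD_yD_tD_z$; see \cite[Section~1]{ShiI}. We have not classified the polynomials which satisfy the 3SC only on hyperplanes.

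Our proof goes through the list of all solutions, so it does not provide a general identity deriving $S_N=0$ from $S_3=0$. Such an identity would be of interest for difference equations, where $P$ is an exponential polynomial, and for systems of bilinear equations. Neither is treated here.

\begin{thebibliography}{99}

\bibitem{Hietarinta} J. Hietarinta, \emph{A search for bilinear equations passing Hirota's three-soliton condition. I. KdV-type bilinear equations}, J. Math. Phys. \textbf{28} (1987), 1732--1742.

\bibitem{Hirota1971} R. Hirota, \emph{Exact solution of the Korteweg--de Vries equation for multiple collisions of solitons}, Phys. Rev. Lett. \textbf{27} (1971), 1192--1194.

\bibitem{Hirota2004} R. Hirota, \emph{The Direct Method in Soliton Theory}, Cambridge University Press, 2004.

\bibitem{HirotaSatsuma} R. Hirota and J. Satsuma, \emph{$N$-soliton solutions of model equations for shallow water waves}, J. Phys. Soc. Japan \textbf{40} (1976), 611--612.

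\bibitem{JimboMiwa} M. Jimbo and T. Miwa, \emph{Solitons and infinite dimensional Lie algebras}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 943--1001.

\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{NewellZeng} A. C. Newell and Y. Zeng, \emph{The Hirota conditions}, J. Math. Phys. \textbf{27} (1986), 2016--2021.

\bibitem{Ramani1981} A. Ramani, \emph{Inverse scattering, ordinary differential equations of Painlev\'e-type, and Hirota's bilinear formalism}, Ann. New York Acad. Sci. \textbf{373} (1981), 54--67.

\bibitem{Satsuma} J. Satsuma, \emph{$N$-soliton solution of the two-dimensional Korteweg--de Vries equation}, J. Phys. Soc. Japan \textbf{40} (1976), 286--290.

\bibitem{ShiI} Shi Zhenhua, \emph{Multiplicity and parity in Hirota's $N$-soliton conditions: the bilinear families $L\,(D_x^3+\Lambda)^{2n+1}$}, arXiv:2611.04953 (2026).

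\bibitem{ShiII} Shi Zhenhua, \emph{Towards the componentwise three-soliton conjecture: cones, collisions, soft momenta and graphs}, arXiv:2611.22194 (2026).

\bibitem{Zhang2026} D.-J. Zhang, \emph{Integrability and transformations in the bilinear method: An introduction}, arXiv:2606.16205 (2026).

\end{thebibliography}

\end{document}
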